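# A one-inequality proof that $s$-derangement polynomials are real-rooted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gustafsson and Solus proved that the local $h^*$-polynomial of every $s$-lecture hall simplex has only real zeros. The known proofs pass to inversion sequences and then invoke the theory of interlacing or compatible polynomials. We give a one-page proof from the definition. It fixes one non-real number and shows that the polynomial does not vanish there, by expanding one cross product of plane vectors.

## 1. Introduction

Let $s=(s_1,\dots,s_n)$ be a sequence of positive integers. The *$s$-lecture hall simplex*

$$P_n^s=\Big\{x\in\mathbb R^n:\ 0\le \frac{x_1}{s_1}\le\dots\le\frac{x_n}{s_n}\le 1\Big\}$$

has vertices $v_i=(0,\dots,0,s_{i+1},\dots,s_n)$ for $0\le i\le n$. Its local $h^*$-polynomial, or box polynomial, is the *$s$-derangement polynomial*

$$d_n^s(z)=\sum_{x\in\Pi^\circ\cap\,\mathbb Z^{n+1}} z^{x_{n+1}},\qquad \Pi^\circ=\Big\{\sum_{i=0}^n\lambda_i\,(v_i,1):\ 0<\lambda_i<1\Big\}. \tag{1}$$

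As usual, the zero polynomial counts as real-rooted.

**Theorem 1** (Gustafsson and Solus [7, Theorem 3.5]). *For every sequence $s$ of positive integers, $d_n^s(z)$ is real-rooted, and thus log-concave and unimodal.*

### Previous proofs

The case $s=(2,3,\dots,n+1)$ gives the classical derangement polynomials, whose real-rootedness is due to X. Zhang [16]. The case of constant $s$ is due to Leander [11] and P. B. Zhang [15]. Savage and Visontai [13] proved the analogous theorem for the $h^*$-polynomial of $P_n^s$.

Three proofs of Theorem 1 are recorded in [7, Section 3].

1. The main proof rewrites (1) as a sum over inversion sequences, using a bijection of Liu and Stanley [12]. It refines the sum by the last entry and derives a recursion for the refined polynomials. The recursion preserves interlacing by Brändén's characterization of interlacing-preserving matrices [3, Theorem 8.5], which imposes a condition on every $2\times2$ submatrix.
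2. A second proof reduces the theorem to an interlacing theorem of Brändén and Leander [4, Theorem 5.2].
3. A third, in Gustafsson's thesis [6], uses the theory of compatible polynomials [5, 13].

As [7, Remark 3.1] observes, all three rest on the same preservation lemma for interlacing sequences. Later work on related polynomials, such as that of Haglund and Zhang [8] and Jochemko and Menon [10], also quotes lemmas of this kind. Athanasiadis and Wagner [1] give a general framework for such lemmas, based on total positivity and the Aissen–Edrei–Schoenberg–Whitney theorem. I know of no earlier proof of Theorem 1 simpler than the three above.

### What is new

The contribution is the proof in Section 2, and specifically inequality (2). This inequality supplies both the induction step and the non-vanishing. The proof is simpler than the earlier ones in three respects.

- **It quotes no theorem.** Inequality (2) replaces the preservation lemma and the theory behind it, and is proved by expanding a bilinear form.
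- **It works with one complex number $z$.** No real zero is located or compared with another. Degrees, multiple zeros and common zeros play no role.
- **It starts directly from (1).** It needs no inversion sequences, no equidistribution of ascents and descents, and no divisibility cases.

Several ingredients are old. The coordinates $y_j$ below appear in [12]. Recursion (3) is that of [7, 13], written on the real line. The rule $f(u+1)=zf(u)$ reflects the familiar fact that $(f_1,\dots,f_r)\mapsto(f_2,\dots,f_r,zf_1)$ preserves interlacing; compare [1]. The link between interlacing of $p,q$ and the sign of $\operatorname{Im}(q/p)$ belongs to Hermite–Biehler theory; see [14]. Comparing $\operatorname{Im}(\bar pq)$ with $\operatorname{Im}z$ times a square is in the spirit of the Christoffel–Darboux formula and its analogue for matching polynomials [9]. None of these results is assumed below.

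## 2. The proof

Call a subset of $\mathbb R$ *periodic* if it is a finite union of translates of $\mathbb Z$. The main example is $\frac1r\mathbb Z$ for a positive integer $r$. Given periodic sets $L_0,\dots,L_m$ with $L_m=\mathbb Z$, a *walk* is a sequence $(y_0,\dots,y_m)$ with $y_j\in L_j$ for all $j$ and

$$0<y_j-y_{j-1}<1\qquad(1\le j\le m).$$

Theorem 1 is a special case of the following statement.

**Theorem 2.** *Suppose that some walk starts at $x$. Then the sum of $z^{y_m}$ over all walks starting at $x$ is nonzero for every non-real $z$.*

By complex conjugation we may assume $\operatorname{Im}z>0$. Fix such a $z$. For $a,b\in\mathbb C$, let

$$a\wedge b=\operatorname{Im}(\bar a\,b)$$

be the cross product of $a$ and $b$ as plane vectors. It is additive in each argument, and

$$a\wedge a=0,\qquad a\wedge za=|a|^2\operatorname{Im}z .$$

Call a function $f:L\to\mathbb C$ on a periodic set a *spiral* if, for $u,v\in L$,

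$$f(u+1)=zf(u),\qquad\text{and}\qquad f(u)\wedge f(v)\ge0\ \text{ whenever } u<v<u+1 .$$

**Lemma.** *Let $f$ be a spiral on $L$. For real $x$ put $F(x)=\sum_{x<u<x+1}f(u)$, where all sums run over points of $L$. Then for all real $x<y<x+1$,*

$$F(x)\wedge F(y)\ \ge\ \Big|\sum_{x<u<y}f(u)\Big|^2\operatorname{Im}z. \tag{2}$$

*Consequently:*

*(a) the restriction of $F$ to any periodic set is a spiral;*

*(b) if some term of the sum $F(x)$ is nonzero, then $F(x)\ne0$.*

*Proof.* Put $A=\sum_{x<u<y}f(u)$ and $B=\sum_{y<u<x+1}f(u)$. The left side of (2) is the sum of $f(u)\wedge f(v)$ over all pairs with $x<u<x+1$ and $y<v<y+1$. Split these pairs into three disjoint classes.

- The pairs with $u$ and $v$ both in $(y,x+1)$ contribute $B\wedge B=0$.
- The pairs with $u$ and $v-1$ both in $(x,y)$ contribute $A\wedge zA=|A|^2\operatorname{Im}z$.
- Every other pair has $u<v<u+1$, so its contribution is nonnegative. Indeed, $v\le u$ would give $y<v\le u<x+1$, and $v\ge u+1$ would give $x<u\le v-1<y$.

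This proves (2). Since $F(x+1)=zF(x)$, part (a) follows. For (b), let $f(u)$ be the first nonzero term of $F(x)$, and take $y$ slightly larger than $u$. The right side of (2) is then $|f(u)|^2\operatorname{Im}z>0$, so $F(x)\neq0$. ∎

*Proof of Theorem 2.* Define $f_j:L_j\to\mathbb C$ by $f_m(u)=z^u$ and

$$f_{j-1}(t)=\sum_{u\in L_j,\ t<u<t+1}f_j(u)\qquad(t\in L_{j-1}). \tag{3}$$

Expanding the recursion shows that $f_0(x)$ is the sum in the theorem. The function $f_m$ is a spiral, because no two integers satisfy $u<v<u+1$. By (a), every $f_j$ is a spiral.

Now take one walk $(y_0,\dots,y_m)$ with $y_0=x$. We have $f_m(y_m)\ne0$, and each $f_j(y_j)$ is a term of the sum $f_{j-1}(y_{j-1})$. Applying (b) for $j=m,\dots,1$ gives $f_0(x)\ne0$. ∎

*Proof of Theorem 1.* Put $s_0=s_{n+1}=1$. In (1), put $y_0=0$ and $y_j=\lambda_0+\dots+\lambda_{j-1}$ for $1\le j\le n+1$. The $j$th coordinate of $\sum_i\lambda_i(v_i,1)$ is $s_jy_j$.

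So the lattice points of $\Pi^\circ$ correspond bijectively to the walks starting at $0$, with $m=n+1$ and $L_j=\frac1{s_j}\mathbb Z$. Under this correspondence $x_{n+1}=y_{n+1}$. If there is no such walk, then $d_n^s$ is the zero polynomial. Otherwise it has no non-real zero, by Theorem 2.

Log-concavity and unimodality are classical consequences, and we recall the argument for completeness. A nonzero real-rooted polynomial with nonnegative coefficients has the form $cz^\ell\prod_i(z+r_i)$ with $c,r_i>0$. Multiplication by $z+r$ turns coefficients $a_k$ into $b_k=a_{k-1}+ra_k$, and

$$b_k^2-b_{k-1}b_{k+1}=(a_{k-1}^2-a_{k-2}a_k)+r(a_{k-1}a_k-a_{k-2}a_{k+1})+r^2(a_k^2-a_{k-1}a_{k+1}).$$

If $(a_k)$ is nonnegative and log-concave with no internal zeros, then each bracket is nonnegative, so $(b_k)$ has the same properties. By induction on the number of factors, the coefficients of $d_n^s$ have these properties. Their successive ratios weakly decrease, so they are unimodal. ∎

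**Example.** Let $s=(2,3,4)$. At $0,\frac14,\frac12,\frac34$ the function $f_3$ takes the values $0,z,z,z$. At $0,\frac13,\frac23$ the function $f_2$ takes the values $3z,\ 2z+z^2,\ z+2z^2$. Hence

$$d_3^s(z)=f_1(\tfrac12)=f_2(\tfrac23)+zf_2(0)+zf_2(\tfrac13)=z+7z^2+z^3,$$

which is the excedance enumerator of the nine derangements of four letters.

## 3. Recovering the related results

The proof of Theorem 1 is complete. This section shows that the same argument also gives the by-products of the original proof and two related theorems. All four statements are known.

### 3.1 Symmetry and inversion sequences

The substitution $\lambda_i\mapsto1-\lambda_i$ in (1) gives $d_n^s(z)=z^{n+1}d_n^s(1/z)$.

Given a walk from $0$ as in the proof of Theorem 1, write the fractional part of $y_j$ as $e_j/s_j$. The interval $(y_{j-1},y_{j-1}+1)$ contains exactly one number with each fractional part other than that of $y_{j-1}$. So walks from $0$ correspond bijectively to integer sequences $e=(e_0,\dots,e_{n+1})$ with $0\le e_j<s_j$ and no two consecutive ratios $e_j/s_j$ equal.

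The integer part of $y_j$ rises by one when the ratio falls (a *descent*), and is unchanged when the ratio rises (an *ascent*). Hence $y_{n+1}=\operatorname{des}(e)$. Since $\operatorname{asc}(e)+\operatorname{des}(e)=n+1$, symmetry gives

$$d_n^s(z)=\sum_e z^{\operatorname{des}(e)}=\sum_e z^{\operatorname{asc}(e)}.$$

This is [7, Proposition 3.3].

### 3.2 Interlacing

In the setting of Theorem 2, take $x,y\in L_0$ with $0\le x<y<1$. Regard $p=f_0(x)$ and $q=f_0(y)$ as polynomials in $z$, and suppose both are nonzero. They have positive leading coefficients and real zeros, say $\alpha_1\ge\alpha_2\ge\cdots$ for $p$ and $\beta_1\ge\beta_2\ge\cdots$ for $q$. We claim that

$$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots .$$

On the upper half-plane, put

$$\theta(z)=\sum_j\arg(z-\beta_j)-\sum_j\arg(z-\alpha_j),$$

with each argument in $(0,\pi)$. This is a continuous argument of $q/p$. Since $f_0$ is a spiral for each such $z$, we have $\sin\theta\ge0$. By connectedness, $\theta$ takes its values in a single interval $[2k\pi,(2k+1)\pi]$. Here $k=0$, because $\theta(t+i)\to0$ as $t\to+\infty$.

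Now let $z$ tend to a real number $t$ that is not a zero of $pq$. We obtain

$$\#\{j:\beta_j>t\}-\#\{j:\alpha_j>t\}\in\{0,1\},$$

which is the claim.

For the sets $\frac1{s_n}\mathbb Z,\dots,\frac1{s_1}\mathbb Z,\mathbb Z$, the polynomials $f_0(k/s_n)$ with $0\le k<s_n$ are the refined polynomials $p^s_{n,k}$ of [7]. To see this, take fractional parts as in Section 3.1 and read the sequence backwards. So we also recover the interlacing statement established in the original proof.

### 3.3 The Savage–Visontai theorem

The $h^*$-polynomial of $P_n^s$ is the sum (1) taken with $0\le\lambda_i<1$ [2, Corollary 3.11]. The step condition becomes $0\le y_j-y_{j-1}<1$.

Every step is a multiple of $1/N$, where $N=s_1\cdots s_n$. So for $0<\varepsilon<1/N$, the step condition is equivalent to $0<y_j-y_{j-1}+\varepsilon<1$. Apply Theorem 2 with

$$L_j=\tfrac1{s_j}\mathbb Z-(n+1-j)\varepsilon\quad(0\le j\le n+1),\qquad x=-(n+1)\varepsilon .$$

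It follows that $h^*(P_n^s;z)$ is real-rooted, which is [13, Theorem 1.1].

### 3.4 Faces

Consider the face of $P_n^s$ with vertices $v_{i_0},\dots,v_{i_r}$, where $i_0<\dots<i_r$, and put $i_{r+1}=n+1$. Its box polynomial is defined as in (1), using the points $\sum_{t=0}^r\lambda_t(v_{i_t},1)$.

Put $y_t=\lambda_0+\dots+\lambda_{t-1}$. The $j$th coordinate of such a point is $0$ for $j\le i_0$, and $s_jy_t$ for $i_{t-1}<j\le i_t$. So the lattice points correspond to the walks from $0$ with

$$L_0=\mathbb Z,\qquad L_t=\bigcap_{i_{t-1}<j\le i_t}\tfrac1{s_j}\mathbb Z\quad(1\le t\le r+1).$$

These sets are periodic, and $L_{r+1}=\mathbb Z$ because $s_{n+1}=1$. By Theorem 2, every face of $P_n^s$ has a real-rooted box polynomial. This is [7, Corollary 5.5], the input to that paper's results on box unimodal triangulations.

## References

Statement numbers in [3], [4] and [7] refer to the arXiv versions.

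1. C. A. Athanasiadis and D. G. Wagner, *Veronese sections and interlacing matrices of polynomials and formal power series*, arXiv:2404.12989.
2. M. Beck and S. Robins, *Computing the Continuous Discretely*, Springer, 2007.
3. P. Brändén, *Unimodality, log-concavity, real-rootedness and beyond*, in Handbook of Enumerative Combinatorics, CRC Press, 2015, 437–483; arXiv:1410.6601.
4. P. Brändén and M. Leander, *Lecture hall $P$-partitions*, arXiv:1609.02790.
5. M. Chudnovsky and P. Seymour, *The roots of the independence polynomial of a clawfree graph*, J. Combin. Theory Ser. B 97 (2007), 350–357.
6. N. Gustafsson, *Box polynomials of lattice simplices*, Master's thesis, KTH, 2018.
7. N. Gustafsson and L. Solus, *Derangements, Ehrhart theory, and local $h$-polynomials*, Adv. Math. 369 (2020), 107169; arXiv:1807.05246.
8. J. Haglund and P. B. Zhang, *Real-rootedness of variations of Eulerian polynomials*, arXiv:1902.01278.
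9. O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.
10. K. Jochemko and K. Menon, *Weighted lattice point enumeration in lecture hall order polytopes*, arXiv:2609.17250.
11. M. Leander, *Compatible polynomials and edgewise subdivisions*, arXiv:1605.05287.
12. F. Liu and R. P. Stanley, *The lecture hall parallelepiped*, Ann. Comb. 18 (2014), 473–488.
13. C. D. Savage and M. Visontai, *The $s$-Eulerian polynomials have only real roots*, Trans. Amer. Math. Soc. 367 (2015), 1441–1466.
14. D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011), 53–84.
15. P. B. Zhang, *On the real-rootedness of the local $h$-polynomials of edgewise subdivisions*, arXiv:1605.02298.
16. X. Zhang, *On $q$-derangement polynomials*, in Combinatorics and Graph Theory '95, Vol. 1, World Scientific, 1995, 462–465.
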